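# Noninvertible Symmetry-Resolved Affleck-Ludwig-Cardy Formula and Entanglement Entropy for General States and Regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the noninvertible symmetry-resolved Affleck-Ludwig-Cardy formula and entanglement entropy of a 1+1d conformal field theory from the ground state on one interval to general states on any finite union of intervals. Measuring a charge of the boundary tube algebra encircles local operators with a random topological line. For an outcome of probability $p$, the resolved entropy differs from the unresolved one by an amount between $\log p$ and $0$. The known formula is the lower end of this range, and it holds if and only if the state is invariant under the random line. Otherwise there is a finite correction, which we express through relative entropies. The von Neumann results use no replica trick, but assume that the unresolved relative entropy converges to its continuum value. We give closed forms for the second Rényi entropy of the critical double Ising model.

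## Introduction

The entanglement of an interval in the ground state of a 1+1d conformal field theory (CFT) is a thermal problem. Once holes of size $\varepsilon$ with conformal boundary conditions $B_1,B_2$ are cut around the endpoints, the reduced density matrix is a Gibbs state on a strip [1,2]. The Affleck-Ludwig-Cardy (ALC) formula [3] then gives, for an interval of length $L$,

$$S_{\rm EE}\sim \frac c3\log\frac L\varepsilon+\log g_1+\log g_2 . \tag{1}$$

A second line of work resolves this entropy into charge sectors. Finite groups were treated in [4–6]. For a fusion category $\mathcal C$, Choi, Rayhaun and Zheng [7,8] identified the charges with irreducible representations $\rho$ of the boundary tube algebra and showed that, as $\varepsilon\to0$,

$$\frac{Z^\rho_{B_1B_2}}{Z_{B_1B_2}}\to p_\rho=\frac{\mathsf d_\rho N^{\underline B_1}_{\rho\underline B_2}}{\mathsf d_{\underline B_1}\mathsf d_{\underline B_2}},\qquad S^\rho_{\rm EE}-S_{\rm EE}\to\log p_\rho . \tag{2}$$

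Here $\mathsf d$ and $N$ are the quantum dimensions and fusion coefficients of line interfaces in the symmetry topological field theory.

The derivation of (2) relies on a density matrix that commutes with the symmetry. For noninvertible lines this property is exceptional. We will see that it can fail in energy eigenstates, and that it fails in the ground state as soon as the region is disconnected. This raises three questions about a general state and region.

- (A) What is the probability of a given charge?
- (B) What does measuring the charge do to the state?
- (C) How much entropy remains after the measurement?

This Letter answers them in Eqs. (8), (10) and (15)–(17). In particular, we find the necessary and sufficient condition for the entropy formula in (2) to hold.

Related single-interval results for rational CFTs appear in [9]. Excited states and pairs of intervals have been resolved with respect to $U(1)$ [10]. The failure of a state to commute with a symmetry is measured by the entropic order parameter or entanglement asymmetry [4,11], which was extended to noninvertible symmetries in [12,13]. The work [12], which is closest to ours, computes Rényi asymmetries of excited states on an interval with boundary conditions. Two-interval versions appear in [14–16]. For an abelian symmetry, the asymmetry fixes the average of the resolved entropies over all outcomes [17]. We determine the entropy of each outcome separately.

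## Boundary tube algebras and random lines

We consider a unitary CFT with a discrete spectrum, a unique vacuum, and a unitary fusion category $\mathcal C$ of topological lines. As in [7,18], the symmetry acts faithfully: for each simple line $a\neq1$, all scaling dimensions in the $a$-twisted Hilbert space are at least some $\gamma>0$.

Let $A$ be a union of $m$ intervals $A_i=(u_i,v_i)$ with disjoint closures. The state is prepared by a Euclidean path integral with finitely many local insertions away from the time slice. This includes energy eigenstates, their finite superpositions, and thermal states.

With $w_i=\log[(z-u_i)/(v_i-z)]$, we excise the disks $|\mathrm{Re}\,w_i|>\log[(v_i-u_i)/\varepsilon]$ and impose arbitrary simple conformal boundary conditions $B_1,\dots,B_{2m}$. This gives a density matrix $\varrho$ on

$$\mathcal H_A=\bigotimes_{i=1}^m\mathcal H_{B_{2i-1}B_{2i}} . \tag{3}$$

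We compare it with $\varrho_0$, the tensor product of the $m$ single-interval ground state density matrices.

Let $\mathcal F$ be the algebra generated by bounded local operators supported in compact subintervals of $A$. Each element of $\mathcal F$ acts on $\mathcal H_A$ for small enough $\varepsilon$. We write $\omega$ for the state of the uncut theory on $\mathcal F$, and $\omega_0$ for the product of the ground states on the individual intervals.

A boundary lasso operator is a line stretched across an interval, ending on topological junctions at both boundaries. The lassos that preserve the boundary conditions form a finite-dimensional $C^*$-algebra commuting with $L_0$ [7,8]. The tensor product of these algebras over all intervals decomposes as

$$\mathcal T=\bigoplus_{\mathbf a}\mathcal T_{\mathbf a},\qquad \mathbf a=(a_1,\dots,a_m), \tag{4}$$

where $\mathcal T_{\mathbf a}$ is spanned by the lassos with the simple line $a_i$ on $A_i$.

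Since the boundaries are simple, $\mathcal T_{\mathbf 1}$ consists of multiples of the identity. Let $\tau(X)$ be the coefficient of the identity in $X\in\mathcal T$. In [7], $\tau$ arises as the high-temperature limit of the thermal expectation value, with $\tau(P^\rho)=p_\rho$ for the projector $P^\rho$ onto the sector $\rho$. It is therefore a faithful positive trace. The summands in (4) are orthogonal for the inner product $\tau(X^\dagger Y)$, because $\bar a\otimes b$ contains the identity only when $a=b$.

Let $P=\sum_{\mathbf a}P_{\mathbf a}\in\mathcal T$ be any orthogonal projector other than $0$ and $1$. The main example is $P=\bigotimes_iP^{\rho_i}$, which fixes the charge of every interval. Define

$$p=\tau(P),\qquad \lambda_{\mathbf a}=\frac{\tau(P_{\mathbf a}^\dagger P_{\mathbf a})}{p}. \tag{5}$$

Orthogonality and $P^\dagger P=P$ show that $\lambda$ is a probability distribution on lines, with $\lambda_{\mathbf 1}=p$. In the main example, $p=\prod_ip_{\rho_i}$ and $\lambda$ is a product distribution, computable from the explicit projectors of [7]. For a group $G$ and a symmetric boundary, each factor is $\lambda_g=|\chi_\rho(g)|^2/|G|$.

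Let $\mathcal L_{\mathbf a}$ be the map on $\mathcal F$ that encircles the operators in each $A_i$ with a loop of $a_i$ and divides by $\prod_i\mathsf d_{a_i}$. It is unital and completely positive [19], and it preserves $\omega_0$. The random line associated with $P$ is the channel

$$\Lambda=\sum_{\mathbf a}\lambda_{\mathbf a}\,\mathcal L_{\mathbf a}. \tag{6}$$

We will also let a single normalized loop $\mathcal L_a$ act on the circle Hilbert space, where $\|\mathcal L_a\|\le1$. Modular invariance and faithfulness give [18]

$$\lim_{\beta\to0}\frac{\mathrm{Tr}\,\mathcal L_a^\dagger\mathcal L_b\,e^{-\beta H}}{\mathrm{Tr}\,e^{-\beta H}}=\frac{\delta_{ab}}{\mathsf d_a^2},\qquad H=L_0+\bar L_0-\frac c{12}. \tag{7}$$

## Symmetry-resolved ALC formula for general states and regions

The open-closed duality argument of [6,7] is local to the holes, so it applies on any surface. Consider a trace containing $n$ copies of $\varrho$, some lassos, and some elements of $\mathcal F$. Each hole is joined to the rest of the replica surface by a tube of circumference $2\pi n$ and length $\log(1/\varepsilon)+O(1)$. The tube contains only the lines that end on that hole.

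We insert a complete set of states in the Hilbert space twisted by the product of these lines. A state of dimension $\Delta$ is suppressed by $\varepsilon^{\Delta/n}$ relative to the untwisted vacuum. By faithfulness, the states of dimension zero are exactly the topological junctions of the lines.

After dividing by $\mathrm{Tr}\,\varrho^n$, the trace therefore converges to a correlator of the uncut theory in which the lines close into a topological network. The coefficients of the network are disk amplitudes of topological junctions, normalized by $g$-functions. They do not depend on $n$, on the state, or on the local insertions. We call this the *shrinking rule*. It applies equally to $\varrho_0$.

*One lasso.* A nontrivial simple line has no topological endpoint, so it costs $\varepsilon^{\gamma/n}$ at each of its two ends. Only the identity component of $P$ survives. For every integer $n\ge1$ and all $O,O'\in\mathcal F$,

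$$\frac{\mathrm{Tr}\,P\varrho^n}{\mathrm{Tr}\,\varrho^n}=p+O(\varepsilon^{2\gamma/n}), \tag{8}$$

$$\mathrm{Tr}\,\varrho\,OPO'\to p\,\omega(OO'). \tag{9}$$

Equation (8) is the resolved ALC formula for a general state and region. It answers question (A): the charges of different intervals become independent, each with the distribution $p_\rho$.

*Two lassos.* For $X\in\mathcal T_{\mathbf a}$ and $Y\in\mathcal T_{\mathbf b}$, consider $\mathrm{Tr}\,\varrho X^\dagger OY$. A junction exists in every tube only if $\mathbf a=\mathbf b$. It is then unique and joins the two lines, which close into loops around $O$. The limit is thus a constant times $\omega(\mathcal L_{\mathbf a}O)$. Setting $O=1$ shows that the constant is $\tau(X^\dagger Y)$. Summing over the components of $P$ gives

$$\mathrm{Tr}\,\varrho^PO\to\omega(\Lambda O),\qquad \varrho^P=\frac{P\varrho P}{p_\varepsilon},\quad p_\varepsilon=\mathrm{Tr}\,P\varrho . \tag{10}$$

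This answers question (B). The measurement replaces $\omega$ by $\omega\circ\Lambda$.

Let $S^P_n$ and $S_n$ be the Rényi entropies of $\varrho^P$ and $\varrho$. When $P$ commutes with $\varrho$, the former is the usual symmetry-resolved entropy. For integer $n\geq2$, the shrinking rule shows that $S_n^P-S_n$ has a limit, which we write as $\log p+\Delta_P^{(n)}$.

To bound it, let $f=\mathrm{Tr}\,P\varrho^n/\mathrm{Tr}\,\varrho^n$. Then

$$f^n\le\frac{\mathrm{Tr}\,(P\varrho P)^n}{\mathrm{Tr}\,\varrho^n}\le f. \tag{11}$$

The right inequality follows from $\langle k|\varrho|k\rangle^n\le\langle k|\varrho^n|k\rangle$ in an eigenbasis of $P\varrho P$. The left one is Hölder's inequality for the product of $\varrho^{1/2}P\varrho^{1/2}$ and $\varrho^{n-1}$. Since $f\to p$ and $p_\varepsilon\to p$ by (8),

$$\log p\;\le\;\lim_{\varepsilon\to0}\,(S_n^P-S_n)\;\le\;0 . \tag{12}$$

For $n=2$, the two lassos in $\mathrm{Tr}\,P\varrho P\varrho$ close into loops with the same coefficients as in (10). Hence

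$$e^{-\Delta_P^{(2)}}=\sum_{\mathbf a}\lambda_{\mathbf a}\,\frac{\langle a_1\cdots a_m\rangle_{2}}{\mathsf d_{a_1}\cdots\mathsf d_{a_m}}, \tag{13}$$

where the normalized correlator is taken on the two-sheeted surface, with $a_i$ running along the preimage of $A_i$.

## Noninvertible symmetry-resolved entanglement entropy

In general the moments in (11) depend on the genus of the replica surface, and we do not attempt to continue them in $n$. Instead we make one assumption about the *unresolved* problem:

$$\lim_{\varepsilon\to0}S(\varrho\|\varrho_0)=S(\omega\|\omega_0)<\infty . \tag{14}$$

The right side is Araki's relative entropy on $\mathcal F$. This is the customary statement that regulated relative entropies, such as the vacuum mutual information, reproduce their continuum values. We do not prove it, and Eqs. (8)–(13) do not use it. In the setting of (2) it holds trivially, since both sides vanish.

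Let $\mathcal M$ be the algebra freely generated by $\mathcal F$ and the projector $P$. By the shrinking rule, $\varrho^P$ and $\varrho_0^P$ converge to states $\varphi^P$ and $\varphi_0^P$ on $\mathcal M$. These are defined by correlators of the uncut CFT with topological networks inserted, and contain no cutoff.

Our main result, proved in End Matter under the assumption (14), is

$$\boxed{\;\lim_{\varepsilon\to0}\big(S^P_{\rm EE}-S_{\rm EE}\big)=\log p+\Delta_P\;} \tag{15}$$

with

$$\Delta_P=S(\omega\|\omega_0)-S(\varphi^P\|\varphi^P_0). \tag{16}$$

The correction is bounded in terms of local operators alone:

$$S(\omega\|\omega\circ\Lambda)\;\le\;\Delta_P\;\le\;\min\Big\{\log\frac1p,\;\;S(\omega\|\omega_0)-S(\omega\circ\Lambda\|\omega_0)\Big\}. \tag{17}$$

The lower bound has the same form as the entropy gain inequality of [20].

Several consequences follow. First, the range (12) also holds for the von Neumann entropy. Second,

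$$\Delta_P=0\quad\Longleftrightarrow\quad\omega\circ\Lambda=\omega . \tag{18}$$

For one interval in the ground state, $\omega=\omega_0$ is invariant and we recover (2). The same holds whenever the loops can be shrunk away on the far side of the surface. Examples are thermal states on the infinite line and states created by operators transparent to the lines.

Third, suppose that $\Lambda^2=\Lambda$. Then $\Lambda$ is a conditional expectation preserving $\omega_0$, and relative entropy obeys [21]

$$S(\omega\|\omega_0)=S(\omega\|\omega\circ\Lambda)+S(\omega\circ\Lambda\|\omega_0).$$

The bounds in (17) meet, so

$$\Delta_P=S(\omega\|\omega\circ\Lambda). \tag{19}$$

In Supplemental Material we show that this applies to every representation with $\mathsf d_\rho=1$ when the boundary is strongly symmetric in the sense of [22]. There $\Lambda$ projects onto the $\mathcal C$-neutral operators, and (19) is the entropic order parameter.

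## Disconnected regions

Now take the ground state and $m\ge2$. We claim that

$$\omega\circ\Lambda=\omega\quad\Longleftrightarrow\quad\lambda\text{ is supported on }\{(g,\dots,g):g\text{ invertible}\}. \tag{20}$$

The right side implies the left because the vacuum is invariant under a global $g$.

For the converse, insert a quasi-primary $\phi$ in $A_j$ and its conjugate in $A_i$. The loops commute with conformal transformations, so invariance of this two-point function reads

$$\sum_{\mathbf a}\lambda_{\mathbf a}\langle\mathcal L_{a_i}\phi|\mathcal L_{a_j}\phi\rangle=\langle\phi|\phi\rangle .$$

Each $\mathcal L_a$ is a contraction, so every inner product with $\lambda_{\mathbf a}>0$ must equal $\langle\phi|\phi\rangle$. This holds for all $\phi$, and therefore $\mathcal L_{a_i}^\dagger\mathcal L_{a_j}=1$. Equation (7) then gives $a_i=a_j$ and $\mathsf d_{a_i}=1$, which proves (20).

Thus (2) carries over to the total charge of an ordinary symmetry, but to no projector that involves a noninvertible line. It also fails for every nontrivial product $\bigotimes_iP^{\rho_i}$, since $\lambda$ then has weight on some $(1,\dots,a,\dots,1)$ with $a\ne1$.

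Moreover, if $P$ commutes with $\varrho$ for all small $\varepsilon$, then (9) and (10) force $\omega\circ\Lambda=\omega$. So the only lassos that are symmetries of the multi-interval entanglement Hamiltonian are built from diagonal invertible lines. This conclusion does not use (14).

For two intervals, the surface in (13) is a torus of modulus $it$ [23], where

$$x=\frac{(v_1-u_1)(v_2-u_2)}{(u_2-u_1)(v_2-v_1)}=\frac{\theta_2(it)^4}{\theta_3(it)^4}.$$

The two loops are parallel spatial cycles. Writing $\Lambda_\rho$ for the single-interval channel of $P^\rho$, we obtain

$$e^{-\Delta^{(2)}_{\rho_1\rho_2}}=\frac{\mathrm{Tr}\,\Lambda_{\rho_1}\Lambda_{\rho_2}\,e^{-2\pi tH}}{\mathrm{Tr}\,e^{-2\pi tH}}. \tag{21}$$

When both channels project onto neutral operators, this is the ratio of torus partition functions studied in [14,15]. Here it acquires a meaning in terms of a post-measurement density matrix.

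If $m$ intervals nearly fill a circle, with $\varepsilon\to0$ taken first, the correction depends only on categorical data:

$$\Delta^{(2)}_P\to-\log\sum_a\lambda_{(a,\dots,a)}\,\mathsf d_a^{\,2-2m}. \tag{22}$$

We derive (22) in Supplemental Material, and use it to show that the upper bound in (12) is optimal for $n=2$.

## Critical double Ising model

Consider two copies of the Ising CFT. Let $\mathcal C$ be generated by the spin flips $\eta_1,\eta_2$ and the product $\mathcal N$ of the two Kramers-Wannier lines. We impose the strongly symmetric boundary condition of [7,22] at every hole.

By [7], each interval carries the Kac-Paljutkin algebra $H_8$. It is generated by lassos $\mathsf x,\mathsf y,\mathsf z$ of the lines $\eta_1,\eta_2,\mathcal N$, with

$$\mathsf x^2=\mathsf y^2=1,\quad \mathsf{xy}=\mathsf{yx},\quad \mathsf{zx}=\mathsf{yz},\quad \mathsf{zy}=\mathsf{xz},\quad \mathsf z^2=\tfrac12(1+\mathsf x+\mathsf y-\mathsf{xy}).$$

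There are four one-dimensional representations, labeled by $\zeta$ with $\zeta^4=1$, and one two-dimensional representation, labeled by $\mathcal N$. Their projectors are

$$P^\zeta=\tfrac18(1+\zeta^2\mathsf x)(1+\zeta^2\mathsf y)(1+\bar\zeta\,\mathsf z),\qquad P^{\mathcal N}=\tfrac12(1-\mathsf{xy}). \tag{23}$$

For $P^\zeta$, Eq. (5) gives weight $1/8$ to each invertible line, which leaves $1/2$ for $\mathcal N$. Hence $\Lambda_\zeta$ projects onto the conformal families $(1,1)$ and $(\epsilon,\epsilon)$.

For $P^{\mathcal N}$, the lines $1$ and $\eta_1\eta_2$ each have weight $1/2$. Hence $\Lambda_{\mathcal N}$ projects onto the $\eta_1\eta_2$-even operators. Both channels are idempotent, so (19) gives the von Neumann entropy of every sector.

*An energy eigenstate.* Take an interval of length $L$ on a circle of circumference $R$, in the state created by the spin field $\sigma$ of the first copy. This state is invariant under $\Lambda_{\mathcal N}$. It is not invariant under $\Lambda_\zeta$, because $\langle\sigma|\epsilon|\sigma\rangle\neq0$. Equation (2) therefore holds in the two-dimensional sector and fails in the other four. For $n=2$,

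$$S_2^{\mathcal N}-S_2\to\log\frac12,\qquad S_2^{\zeta}-S_2\to\log\frac18-2\log\cos\frac{\pi L}{4R}. \tag{24}$$

*Two intervals in the ground state.* With $r=x^{1/4}$ and $s=(1-x)^{1/4}$, Eq. (21) gives

$$\begin{aligned}
S_2^{\zeta\zeta'}-S_2&\to\log\frac1{64}+\log\frac{2(1+r+s)^2}{1+6s+s^2},\\
S_2^{\zeta\mathcal N}-S_2&\to\log\frac1{16}+\log\frac{2(1+r+s)^2}{1+6s+s^2},\\
S_2^{\mathcal N\mathcal N}-S_2&\to\log\frac1{4}+\log\frac{(1+r+s)^2}{(1+s)^2+r^2}.
\end{aligned} \tag{25}$$

The corrections vanish for distant intervals, $x\to0$. As $x\to1$ they tend to $\log8$, $\log8$ and $\log2$, in agreement with (22). Details are in Supplemental Material.

## End Matter

Here we prove (15)–(17). We use Kosaki's formula [21,24]. For states $\omega,\nu$ on a $C^*$-algebra,

$$S(\omega\|\nu)=\sup\Big\{-\log\kappa-\int_\kappa^\infty\frac{dt}{t}\Big[\omega\big((1-O_t)^\dagger(1-O_t)\big)+\frac1t\,\nu(O_tO_t^\dagger)\Big]\Big\}. \tag{26}$$

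The supremum is over $\kappa>0$ and over step functions $O_t$ that take finitely many values in a dense unital subalgebra and equal $1$ for large $t$. It follows that relative entropy decreases on restriction to a subalgebra, and is lower semicontinuous under convergence of expectation values.

**A sectorwise inequality.** For a density matrix $\xi$ commuting with $P$, define

$$R(P,\xi)=\mathrm{Tr}\,P\varrho\,(\log\varrho-\log\xi).$$

Suppose that $\mathrm{Tr}\,P\xi O\to p\,\nu(O)$ for all $O\in\mathcal F$, where $\nu$ is a state. We claim that

$$\liminf_{\varepsilon\to0}R(P,\xi)\ge p\,S(\omega\|\nu). \tag{27}$$

Let $|j\rangle$ be a complete eigenbasis of $\varrho$, with eigenvalues $r_j$. Let $|k\rangle$ be an eigenbasis of $\xi$ on the range of $P$, with eigenvalues $e_k$. Then

$$R(P,\xi)=\sum_{j,k}|\langle k|j\rangle|^2\,r_j\log\frac{r_j}{e_k}.$$

For positive $r,e$ and complex $\alpha$ we have

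$$\min_{y\in\mathbb C}\Big[r|\alpha-y|^2+\frac et|y|^2\Big]=|\alpha|^2\frac{re}{rt+e},\qquad \int_\kappa^\infty\frac{dt}{t}\,\frac{re}{rt+e}=r\log\Big(1+\frac{e}{r\kappa}\Big).$$

The last expression is at least $-r\log(r/e)-r\log\kappa$. We take $\alpha=\langle k|j\rangle$ and $y=\langle k|O_t|j\rangle$, and sum over $j$ and $k$. Vanishing eigenvalues are covered by taking limits. The result is

$$R(P,\xi)\ge-p_\varepsilon\log\kappa-\int_\kappa^\infty\frac{dt}t\Big[\mathrm{Tr}\,\varrho\,(1-O_t)^\dagger P(1-O_t)+\frac1t\,\mathrm{Tr}\,P\xi\,O_tO_t^\dagger\Big].$$

Fix $\kappa$ and a step function $O_t$ with values in $\mathcal F$. By (9) and the hypothesis on $\xi$, the right side converges to $p$ times the expression in braces in (26). Taking the supremum proves (27).

**Decoupling from the entanglement Hamiltonian.** The matrix $\varrho_0$ commutes with $P$, and (9) gives $\mathrm{Tr}\,P\varrho_0O\to p\,\omega_0(O)$. We apply (27) with $\xi=\varrho_0$ to both $P$ and $1-P$. The two left sides add up to $S(\varrho\|\varrho_0)$, and the two right sides add up to $S(\omega\|\omega_0)$. By (14), both inequalities are saturated:

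$$R(P,\varrho_0)\to p\,S(\omega\|\omega_0). \tag{28}$$

Let $K=-\log\varrho_0$. It is the sum of a constant of order $\log(1/\varepsilon)$ and the integral of the stress tensor across strips of width $O(\log(1/\varepsilon))$. An insertion of the stress tensor does not change the twisted sector in any tube. The argument for (8) therefore applies to each unit length of the integral, and gives

$$\mathrm{Tr}\,\varrho K=O\Big(\log\frac1\varepsilon\Big),\qquad \mathrm{Tr}\,(P-p)\varrho K=O\Big(\varepsilon^{2\gamma}\log\frac1\varepsilon\Big).$$

Together with $p_\varepsilon-p=O(\varepsilon^{2\gamma})$, this shows that $\mathrm{Tr}(P\varrho K)/p_\varepsilon-\mathrm{Tr}\,\varrho K\to0$.

Now define $\widetilde S=-\mathrm{Tr}(P\varrho\log\varrho)/p_\varepsilon$. We have

$$\widetilde S=\frac{\mathrm{Tr}\,P\varrho K-R(P,\varrho_0)}{p_\varepsilon},\qquad S_{\rm EE}=\mathrm{Tr}\,\varrho K-S(\varrho\|\varrho_0).$$

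Equations (14) and (28) then imply

$$\widetilde S-S_{\rm EE}\to0 . \tag{29}$$

As a check, formally differentiating (8) at $n=1$ gives the same relation.

**The bounds.** By (29), it remains to study

$$\Delta_\varepsilon=S^P_{\rm EE}-\widetilde S-\log p_\varepsilon .$$

Set $\bar\varrho=P\varrho P+(1-P)\varrho(1-P)$ and $\hat\varrho=\varrho^{1/2}P\varrho^{1/2}/p_\varepsilon$. The latter has the same nonzero eigenvalues as $\varrho^P$. Expanding the logarithms gives three exact expressions:

$$\Delta_\varepsilon=\frac{R(P,\bar\varrho)}{p_\varepsilon}, \tag{30}$$

$$\Delta_\varepsilon=\log\frac1{p_\varepsilon}-S(\hat\varrho\|\varrho), \tag{31}$$

$$\Delta_\varepsilon=\frac{R(P,\varrho_0)}{p_\varepsilon}-S(\varrho^P\|\varrho_0^P)-\log\frac{p_\varepsilon}{\mathrm{Tr}\,P\varrho_0}. \tag{32}$$

By (10), the matrix $\xi=\bar\varrho$ satisfies the hypothesis of (27) with $\nu=\omega\circ\Lambda$. So (30) yields the lower bound in (17).

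Positivity of relative entropy in (31) yields the upper bound $\log(1/p)$.

In (32), the first term tends to $S(\omega\|\omega_0)$ by (28), and the last term tends to zero. On $\mathcal F$, the states $\varrho^P$ and $\varrho_0^P$ converge to $\omega\circ\Lambda$ and $\omega_0$. Lower semicontinuity yields the remaining upper bound.

**Existence of the limit.** We complete $\mathcal M$ to its universal $C^*$-algebra. Let $\varphi,\varphi_0,\bar\varphi$ be the limits of $\varrho,\varrho_0,\bar\varrho$ on it.

We use Donald's identity [21,25]. If $\bar\psi=\sum_k\mu_k\psi_k$ is a convex combination of states, then

$$\sum_k\mu_kS(\psi_k\|\nu)=\sum_k\mu_kS(\psi_k\|\bar\psi)+S(\bar\psi\|\nu).$$

The state $\bar\varphi$ is the average of $\varphi$ and its conjugate by the unitary $2P-1$. This unitary preserves both $\varphi_0$ and $\bar\varphi$. Relative entropy is also additive over orthogonal blocks, so

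$$S(\varphi\|\varphi_0)=S(\varphi\|\bar\varphi)+p\,S(\varphi^P\|\varphi_0^P)+(1-p)\,S(\varphi^{1-P}\|\varphi_0^{1-P}). \tag{33}$$

The same identity holds at finite $\varepsilon$, with $p$ replaced by $p_\varepsilon$. There it has one extra term, the classical relative entropy between the outcome probabilities in $\varrho$ and $\varrho_0$, which tends to zero by (8).

By lower semicontinuity, each of the three terms on the right of (33) is at most the lower limit of its finite-$\varepsilon$ counterpart. By (14), those counterparts have a sum that converges to $S(\omega\|\omega_0)$. On the other hand, restriction to $\mathcal F$ gives $S(\varphi\|\varphi_0)\ge S(\omega\|\omega_0)$.

Hence each of the three terms converges separately. In particular,

$$S(\varrho^P\|\varrho_0^P)\to S(\varphi^P\|\varphi_0^P).$$

Substituting into (32) and using (29) proves (15) and (16).

## Supplemental Material

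### Weights of the random line

For one interval we show that

$$\lambda_a\le p\,\mathsf d_a^2 . \tag{34}$$

Insert a quasi-primary $\phi$ at the center of the strip. Since $P$ commutes with $\varrho_0$,

$$0\le\big\|\varrho_0^{1/4}P\phi P\varrho_0^{1/4}\big\|_2^2=\mathrm{Tr}\,\varrho_0^{1/2}\phi^\dagger\varrho_0^{1/2}P\phi P .$$

By the shrinking rule, the right side tends to the two-point function of $\phi^\dagger$ and $p\Lambda\phi$ at reflected points of the sphere. This is a positive multiple of $\langle\phi|\Lambda|\phi\rangle$. So $\Lambda$ is a positive operator on the circle Hilbert space.

The operator $1-\frac12(\mathcal L_a+\mathcal L_a^\dagger)$ is positive as well, and both operators commute with $H$. The thermal expectation value of their product is therefore nonnegative. By (7), it tends to $\lambda_1-\lambda_a/\mathsf d_a^2$ at high temperature. Since $\lambda_1=p$, this proves (34).

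If the same strongly symmetric boundary is imposed at both ends and $\mathsf d_\rho=1$, then $p=1/\sum_b\mathsf d_b^2$ [7]. Because $\sum_a\lambda_a=1$, every inequality (34) is saturated. Thus $\Lambda=\sum_a\mathsf d_a^2\mathcal L_a/\sum_b\mathsf d_b^2$, which is the projector onto neutral operators.

### Nearly touching intervals

When all $m$ gaps on the circle are small, the two-sheeted surface consists of two spheres joined by $m$ long tubes. The tube at the gap between $A_i$ and $A_{i+1}$ contains $a_i$ and $a_{i+1}$ with opposite orientations.

Projecting each tube onto dimension zero forces all lines to equal one line $a$. The junction in each tube has squared norm $\mathsf d_a$, so the projector contributes $1/\mathsf d_a$. One closed loop remains on each sphere, and each contributes $\mathsf d_a$. Hence $\langle a\cdots a\rangle_2\to\mathsf d_a^{2-m}$, and (13) becomes (22).

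As an example, take Fibonacci symmetry, $W\otimes W=1\oplus W$, with $\mathsf d_W=(1+\sqrt5)/2$. Impose the boundary labeled by $W$ at every hole, and fix $\rho_i=W$ on every interval. Then (2) gives $p_W=\mathsf d_W^{-1}$. On each interval $\lambda_1=\mathsf d_W^{-1}$, and so $\lambda_W=\mathsf d_W^{-2}$. Equation (22) gives

$$S_2^P-S_2\to-\log\big(1+\mathsf d_W^{\,2-3m}\big).$$

For $m=1$ this equals $\log p_W$, the lower bound in (12). As $m\to\infty$ it approaches the upper bound $0$.

### Rényi entropies of the double Ising CFT

For the excited state, the two-sheeted surface is a sphere with four spin fields at cross ratio $z=\sin^2(\pi L/2R)$ [26]. The loop in (13) encircles the two fields on one sheet.

The identity and $\epsilon$ channels of the four-point function contribute in the ratio $(1+\sqrt{1-z}):(1-\sqrt{1-z})$ [27]. The projector $\Lambda_{\mathcal N}$ keeps both. The projector $\Lambda_\zeta$ keeps only the first, whose share is $\cos^2(\pi L/4R)$. This gives (24).

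For two intervals, let $\chi_1,\chi_\epsilon,\chi_\sigma$ be the Ising characters at modulus $it$. Their theta function expressions [27] give

$$(\chi_1^2+\chi_\epsilon^2):(\chi_1^2-\chi_\epsilon^2):\chi_\sigma^2=(1+s):2\sqrt s:r .$$

The denominator of (21) is $(\chi_1^2+\chi_\epsilon^2+\chi_\sigma^2)^2$. Since $\Lambda_\zeta\Lambda_{\mathcal N}=\Lambda_\zeta$, the numerator is $\chi_1^4+\chi_\epsilon^4$ whenever at least one representation is one-dimensional. Otherwise it is $(\chi_1^2+\chi_\epsilon^2)^2+\chi_\sigma^4$. Substitution gives (25).
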